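\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\wh}{\widehat}
\newcommand{\mpq}[1]{\mathfrak M_{p,q}[#1]}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Carleman estimates and radial multipliers]{Sharp Carleman estimates and\\ radial multipliers on thin shells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B15, 35B60}
\keywords{Carleman estimate, radial multiplier}

\begin{abstract}
Jeong, Kwon, and Lee determined all $1<p<q<\infty$ for which
\[\|e^{v\cdot x}u\|_{L^q(\R^d)}\le C\|e^{v\cdot x}\Delta u\|_{L^p(\R^d)}\]
holds uniformly in $v\in\R^d$. We give a short proof of their theorem, endpoints included. Solving an ordinary differential equation in the direction of $v$ leads to radial multipliers on $\R^{d-1}$. We estimate these using only their size, by means of Tomas's non-endpoint restriction theorem. Necessity is obtained by cutting off a harmonic function. The same argument gives the optimal range for the heat operator.
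\end{abstract}
\maketitle

\section{Introduction and results}

The subject of this note is the Carleman inequality with linear weight
\begin{equation}\label{car}
\|e^{v\cdot x}u\|_{L^q(\R^d)}\le C\|e^{v\cdot x}\Delta u\|_{L^p(\R^d)},\qquad u\in C_0^\infty(\R^d),\quad v\in\R^d,
\end{equation}
where $C$ may depend on neither $u$ nor $v$. It is a basic tool for unique continuation of solutions to $|\Delta u|\le|Vu|$ with $V\in L^{d/2}_{loc}$. Kenig, Ruiz, and Sogge \cite{KRS} deduced it from their uniform Sobolev inequality when $\frac1p-\frac1q=\frac2d$ and $\frac{d+1}{2d}<\frac1p<\frac{d+3}{2d}$. Jeong, Kwon, and Lee \cite[Theorem 1.1]{JKL} found the exact range, which is larger when $d\ge4$.

\begin{thm}[Jeong--Kwon--Lee]\label{carl}
Let $d\ge3$ and $1<p<q<\infty$. Then \eqref{car} is valid precisely when
\begin{equation}\label{range}
\frac1p-\frac1q=\frac2d,\qquad \frac{d^2-4}{2d(d-1)}\le\frac1p\le\frac{d+2}{2(d-1)}.
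\end{equation}
\end{thm}

Our purpose is to give a simpler proof of this theorem. In \cite{JKL} the multiplier $(|\xi|^2+2i\xi_d-1)^{-1}$ is localized by Mihlin's theorem and then decomposed dyadically in two parameters. The pieces are estimated by interpolation between the Stein--Tomas theorem and Guti\'errez's restricted weak type endpoint bound for the restriction-extension operator \cite{G}, and they are summed by Littlewood--Paley theory. Necessity comes from lower bounds for the pieces, which use Bessel asymptotics. This scheme was extended to $\Delta^k$ in \cite{JKL2}. Recently Kwon \cite{K} obtained the range \eqref{range} for the weights $|x|^{-\tau}$, a stronger result which gives \eqref{car} in a limit. That proof, like ours, ends with one-dimensional fractional integration, but it relies on asymptotics of Jacobi polynomials and on cancellation between spherical harmonic projections.

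We begin as in Jerison \cite{J} and Dos Santos Ferreira--Kenig--Salo \cite{DKS}, who treated $p=q'=\frac{2d}{d+2}$ on cylinders. That is, we regard the conjugated Laplacian as an ordinary differential operator in the direction of $v$. Its inverse is given by radial multipliers $m_t$ on $\R^{d-1}$ with
\[|m_t(\eta)|\le|\eta|^{-1}e^{-|t|\,||\eta|-|v||}.\]
The main point is that \emph{this size bound alone suffices on the whole closed range \eqref{range}}. For $p=q'$ one factors $m_t(D)$ through $L^2$ and applies an $L^2$ restriction estimate on both sides. Instead, we interpolate in the kernel and in the function at the same time. This bounds the operator norm of a radial multiplier on a shell by the $L^{p'}$ norm of its kernel, which is easy to estimate. The endpoints of \eqref{range} then need no additional argument.

Besides the Riesz--Thorin theorem and one-dimensional fractional integration, we use only Tomas's non-endpoint restriction theorem and the decay of the Fourier transform of the spherical measure. No restriction-extension estimate off the line of duality, Lorentz space, Littlewood--Paley inequality, multiplier theorem, or asymptotic expansion is needed.

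The use of $L^2$ restriction for radial multipliers goes back to Fefferman and Stein \cite{F}. Bounds for radial convolution operators by a Lebesgue norm of the kernel are the theme of Garrig\'os--Seeger \cite{GS} and Heo--Nazarov--Seeger \cite{HNS}. Lemma \ref{young} below is an easy off-diagonal statement of that kind, and we claim no priority for it.

\subsubsection*{Heat operator}
The same lemmas apply to the inequality
\begin{equation}\label{heat}
\|e^{v\cdot y+\gamma t}u\|_q\le C\|e^{v\cdot y+\gamma t}(\partial_t-\Delta_y)u\|_p,\qquad u\in C_0^\infty(\R^n\times\R),
\end{equation}
and recover a second characterization from \cite{JKL}.

\begin{thm}[Jeong--Kwon--Lee]\label{carl-heat}
Let $n\ge1$ and $1<p,q<\infty$. Then \eqref{heat} is valid uniformly in $(v,\gamma)\in\R^n\times\R$ precisely when
\begin{equation}\label{hrange}
\frac1p-\frac1q=\frac2{n+2},\qquad \frac1p\ge\frac{n^2+3n-2}{2n(n+2)},\qquad\frac1q\le\frac{n^2+n+2}{2n(n+2)}.
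\end{equation}
\end{thm}

Section \ref{prelim} contains the estimate for radial multipliers on a shell. Theorem \ref{carl} is proved in Section \ref{laplace}, and Theorem \ref{carl-heat} in Section \ref{sec-heat}.

\subsubsection*{Notations}
We always have $d=n+1$ and $x=(y,t)\in\R^n\times\R$, with dual variables $(\eta,\tau)$. A hat denotes the Fourier transform in $y$ only, $\wh h(\eta)=\int e^{-iy\cdot\eta}h(y)\,dy$, and $\F^{-1}$ is its inverse. We set $m(D)h=\F^{-1}(m\wh h)$, and $\mpq m$ is the least constant in $\|m(D)h\|_q\le C\|h\|_p$, $h\in\mathcal S(\R^n)$. Constants implied by $\lesssim$ depend only on the dimension, the exponents, and fixed auxiliary functions.

\section{Preliminaries: Radial multipliers on a thin shell}\label{prelim}

We first list the standard facts that we use. By scaling and duality,
\begin{equation}\label{scale}
\mpq{m(\cdot/R)}=R^{n(\frac1p-\frac1q)}\mpq m,\qquad \mpq m=\mathfrak M_{q',p'}[m].
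\end{equation}
By the Hausdorff--Young and H\"older inequalities,
\begin{equation}\label{hy}
\mpq m\lesssim\|m\|_s\qquad\text{if } p\le2\le q\text{ and }\tfrac1s=\tfrac1p-\tfrac1q.
\end{equation}
The bilinear Riesz--Thorin theorem \cite[Chapter XII, \S3]{Z} says that, for a bilinear operator $B$ between function spaces on $\sigma$-finite measure spaces, the triples $(\frac1a,\frac1b,\frac1c)\in[0,1]^3$ with $\|B(k,h)\|_c\lesssim\|k\|_a\|h\|_b$ form a convex set. The Hardy--Littlewood--Sobolev inequality on the line says that convolution with $|t|^{\frac1p-\frac1q-1}$ maps $L^p(\R)$ to $L^q(\R)$ when $1<p<q<\infty$.

Curvature enters in two ways. For $n\ge2$ and fixed $g\in C^\infty(\Sph^{n-1})$ we have (see \cite[Chapter VIII]{S})
\begin{equation}\label{decay}
\Big|\int_{\Sph^{n-1}}e^{iy\cdot\theta}g(\theta)\,d\theta\Big|\lesssim(1+|y|)^{-\frac{n-1}2},
\end{equation}
and for rough $g$ we have the following.

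\begin{thm}[Tomas \cite{T}]\label{tomas}
If $n\ge2$ and $r>\frac{2(n+1)}{n-1}$, then
\[\Big\|\int_{\Sph^{n-1}}e^{iy\cdot\theta}g(\theta)\,d\theta\Big\|_{L^r(\R^n)}\lesssim\|g\|_{L^2(\Sph^{n-1})}.\]
\end{thm}

Convolution with a function in $L^{p'}$ maps $L^p$ to $L^\infty$. For a radial function of unit frequency the target space can be improved.

\begin{lem}\label{young}
Let $n\ge2$, $1<p\le2$, and $q>\frac{n+1}{n-1}p'$. If $m$ is bounded, radial, and supported in $\{1\le|\eta|\le2\}$, then
\[\mpq m\lesssim\|\F^{-1}m\|_{p'}.\]
\end{lem}

\begin{proof}
Fix a smooth radial function $\beta$ which is supported in $\{\frac12\le|\eta|\le4\}$ and equals $1$ on $\{1\le|\eta|\le2\}$. For radial $k$ and arbitrary $h$ set $B(k,h)=(\F^{-1}\beta)*k*h$. Clearly
\[\|B(k,h)\|_\infty\lesssim\|k\|_\infty\|h\|_1.\]
Since $\beta$ and $\wh k$ are constant on spheres, polar coordinates give
\[B(k,h)(y)=(2\pi)^{-n}\int_{1/2}^4\beta(\rho)\,\wh k(\rho)\int_{\Sph^{n-1}}e^{i\rho y\cdot\theta}\,\wh h(\rho\theta)\,d\theta\,\rho^{n-1}d\rho.\]
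Let $r=2q/p'$, so that $r>\frac{2(n+1)}{n-1}$. By Theorem \ref{tomas}, the Cauchy--Schwarz inequality, and Plancherel's theorem,
\[\|B(k,h)\|_r\lesssim\int_{1/2}^4|\wh k(\rho)|\,\|\wh h(\rho\,\cdot)\|_{L^2(\Sph^{n-1})}\,d\rho\lesssim\|k\|_2\|h\|_2.\]
The radial functions in $L^a(\R^n)$ form the Lebesgue space $L^a((0,\infty),\rho^{n-1}d\rho)$, so the bilinear Riesz--Thorin theorem applies. Since
\[\Big(\frac1{p'},\frac1p,\frac1q\Big)=\frac2{p'}\Big(\frac12,\frac12,\frac1r\Big)+\Big(1-\frac2{p'}\Big)(0,1,0),\]
it gives $\|B(k,h)\|_q\lesssim\|k\|_{p'}\|h\|_p$. Finally, $m(D)h=B(\F^{-1}m,h)$.
\end{proof}

\begin{lem}\label{shell}
Let $n\ge2$ and suppose that
\begin{equation}\label{alpha}
\alpha:=\frac np-\frac{n-1}2\in\Big[\frac12,1\Big),\qquad \frac q{p'}>\frac{n+1}{n-1}.
\end{equation}
Let $R>0$ and $0<\delta\le1$. If $m$ is radial, $|m|\le1$, and $m$ is supported in $\{R\le|\eta|\le(1+\delta)R\}$, then
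\[\mpq m\lesssim R^{n(\frac1p-\frac1q)}\delta^{\alpha}.\]
\end{lem}

\begin{proof}
By \eqref{scale} we may take $R=1$. Note that $\alpha=\frac{n+1}2-\frac n{p'}$, so the first condition in \eqref{alpha} means $2\le p'<\frac{2n}{n-1}$. Let $k=\F^{-1}m$. By \eqref{decay} in polar coordinates, and by Plancherel's theorem,
\[|k(y)|\lesssim\delta|y|^{-\frac{n-1}2},\qquad\|k\|_2^2\lesssim\delta.\]
In particular $|k(y)|\lesssim\delta^{\frac{n+1}2}$ for $|y|\ge1/\delta$. Hence
\[\int|k|^{p'}dy\lesssim\delta^{p'}\int_{|y|\le1/\delta}|y|^{-\frac{n-1}2p'}dy+\delta^{\frac{n+1}2(p'-2)}\|k\|_2^2\lesssim\delta^{\frac{n+1}2p'-n}=\delta^{\alpha p'},\]
and Lemma \ref{young} finishes the proof.
\end{proof}

\section{Estimates for $\Delta$: Proof of Theorem \ref{carl}}\label{laplace}

Set $p_\circ=\frac{2d(d-1)}{d^2-4}$. Since $1-\frac1{p_\circ}+\frac2d=\frac{d+2}{2(d-1)}$, the condition \eqref{range} can be written in the symmetric form
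\begin{equation}\label{sym}
\frac1p-\frac1q=\frac2d,\qquad p\le p_\circ,\qquad q'\le p_\circ.
\end{equation}

After a rotation we have $v\cdot x=\lambda t$ with $\lambda\ge0$. For $\rho>0$ let
\[g_\rho(t)=\frac1{2\rho}\begin{cases}e^{-\rho|t|}&\text{if }\rho>\lambda,\\ e^{-\rho|t|}-e^{-\rho t}&\text{if }\rho\le\lambda.\end{cases}\]
In both cases $g_\rho$ is a fundamental solution of $\rho^2-\partial_t^2$. The radial multipliers $m_t(\eta)=e^{\lambda t}g_{|\eta|}(t)$ satisfy (compare \cite[Lemma 2.3]{DKS})
\begin{equation}\label{size}
|m_t(\eta)|\le|\eta|^{-1}e^{-|t|\,||\eta|-\lambda|}.
\end{equation}
This is immediate for $|\eta|>\lambda$. For $\rho=|\eta|\le\lambda$ it holds because $g_\rho(t)=0$ when $t\ge0$, and $|g_\rho(t)|\le\rho^{-1}e^{\rho|t|}$ when $t<0$.

Let $u\in C_0^\infty(\R^d)$, $U=e^{\lambda t}u$, and $f=-e^{\lambda t}\Delta u$. The function $\wh u(\eta,\cdot)$ has compact support, so for $\eta\ne0$ it equals $g_{|\eta|}*(|\eta|^2-\partial_t^2)\wh u(\eta,\cdot)$. Multiplying by $e^{\lambda t}$, we get $\wh U(\eta,t)=\int m_{t-s}(\eta)\wh f(\eta,s)\,ds$. As $|\eta|^{-1}$ is locally integrable in $\R^{d-1}$, Fubini's theorem gives
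\begin{equation}\label{rep}
U(\cdot,t)=\int_\R m_{t-s}(D)f(\cdot,s)\,ds.
\end{equation}
Thus \eqref{car} will follow by fractional integration from the next estimate.

\begin{prop}\label{fixed}
Let $d\ge3$, and let $1<p<q<\infty$ satisfy \eqref{sym}. Then
\[\mpq{m_t}\lesssim|t|^{\frac2d-1},\qquad t\ne0,\]
uniformly in $\lambda\ge0$.
\end{prop}

\begin{proof}
Set $m(\eta)=|t|^{-1}m_t(\eta/|t|)$ and $\mu=|t|\lambda$. By \eqref{scale} and \eqref{size},
\[\mpq{m}=|t|^{1-\frac2d}\mpq{m_t},\qquad|m(\eta)|\le|\eta|^{-1}e^{-||\eta|-\mu|}.\]
So $m=\sum_{j\ge0}e^{1-|j-\mu|}b_j$, where $b_j$ is radial, is supported in $\{j\le|\eta|\le j+1\}$, and satisfies $|b_j(\eta)|\le|\eta|^{-1}$. The sum of the coefficients is bounded independently of $\mu$. It is therefore enough to show that $\mpq{b_j}\lesssim1$.

We have $p\le2\le q$, because $\frac1p-\frac1q\ge\frac12$ if $d\le4$, and $p_\circ<2$ if $d\ge5$. By \eqref{hy},
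\[\mpq{b_j}\lesssim\|b_j\|_{d/2}\lesssim\Big(\int_j^{j+1}\rho^{\frac d2-2}\,d\rho\Big)^{\frac2d}.\]
This settles all $j$ when $d=3,4$, and it settles $j=0$ in every dimension.

Let $d\ge5$ and $j\ge1$. The two ends of the segment \eqref{sym} are dual to each other. By \eqref{scale} and the Riesz--Thorin theorem we may thus assume $p=p_\circ$, so that $q=\frac{2(d-1)}{d-4}$. Then \eqref{alpha} holds with $n=d-1$, since
\[\alpha=1-\frac2d,\qquad\frac q{p'}=\frac{d^2-2d+4}{d(d-4)}>\frac{d-2}{d-4}>\frac d{d-2}.\]
Lemma \ref{shell}, applied to $jb_j$ with $R=j$ and $\delta=1/j$, gives
\[\mpq{b_j}\lesssim j^{-1}\,j^{2-\frac2d}\,j^{-1+\frac2d}=1.\qedhere\]
\end{proof}

For necessity we use the following lemma, stated so as to cover the heat operator too.

\begin{lem}\label{nec}
Let $d\ge3$, $1<p,q<\infty$, and $L=-\Delta_y-1+a\partial_t+b\partial_t^2$ with $a,b\in\R$, $a\ne0$. If $\|u\|_q\le C\|Lu\|_p$ for all $u\in C_0^\infty(\R^d)$, then
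\begin{equation}\label{nec-cond}
\frac dp-\frac1q\ge\frac d2,\qquad\frac d{q'}-\frac1{p'}\ge\frac d2.
\end{equation}
\end{lem}

\begin{proof}
Here implicit constants may also depend on $a$, $b$, and $C$. The function $w(y)=\int_{\Sph^{d-2}}e^{iy\cdot\theta}d\theta$ satisfies $Lw=0$ and $w(0)\neq0$. By \eqref{decay}, $|w|+|\nabla w|\lesssim(1+|y|)^{-\frac{d-2}2}$. Take $\phi\in C_0^\infty(\{|x|<2\})$ with $\phi=1$ on the unit ball, and set $u(x)=\phi(x/R)w(y)$ for $R\ge2$. Then $\|u\|_q\gtrsim R^{1/q}$. The only terms that survive in $Lu$ are those in which $\phi(x/R)$ is differentiated. Hence
\[R^{\frac1q}\lesssim\|Lu\|_p\lesssim R^{\frac1p-1}\Big(\int_{|y|\le2R}(1+|y|)^{-\frac{d-2}2p}\,dy\Big)^{\frac1p}.\]
If $\frac{d-2}2p\ge d-1$, the integral is $O(\log R)$ and the right side tends to $0$ as $R\to\infty$, which is impossible. So $\frac{d-2}2p<d-1$, and the right side is $O(R^{\frac dp-\frac d2})$. This proves the first inequality in \eqref{nec-cond}.

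The second follows by duality. The hypothesis extends to Schwartz functions by density. Suppose that the $d$-dimensional Fourier transform of $f$ belongs to $C_0^\infty(\{\tau\ne0\})$. The symbol of $L$ has imaginary part $a\tau$, so $f=Lu$ for some $u\in\mathcal S(\R^d)$. If $L'$ denotes the transpose of $L$ and $g\in C_0^\infty(\R^d)$, then
\[\Big|\int gf\,dx\Big|=\Big|\int(L'g)\,u\,dx\Big|\le C\|L'g\|_{q'}\|f\|_p.\]
Such $f$ are dense in $L^p$.\footnote{Schwartz functions $f$ with compactly supported Fourier transform are dense. If $\chi\in C_0^\infty(\R)$ equals $1$ near $0$, Young's inequality in $t$ gives $\|\chi(D_t/\varepsilon)f\|_p=O(\varepsilon^{1/p'})$. So $f-\chi(D_t/\varepsilon)f\to f$ in $L^p$ as $\varepsilon\to0$.} Thus $\|g\|_{p'}\le C\|L'g\|_{q'}$. Since $L'$ is $L$ with $a$ replaced by $-a$, the first part applies to the pair $(q',p')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{carl}]
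Assume \eqref{car}. Taking $v=0$ and dilating $u$, we get $\frac1p-\frac1q=\frac2d$. Taking $v=e_d$, we get the hypothesis of Lemma \ref{nec} for
\[L=e^t(-\Delta)e^{-t}=-\Delta_y-1+2\partial_t-\partial_t^2.\]
On the line $\frac1p-\frac1q=\frac2d$ the first inequality in \eqref{nec-cond} reads $\frac{d-1}p\ge\frac d2-\frac2d$, that is, $p\le p_\circ$. Likewise the second reads $q'\le p_\circ$. This is \eqref{sym}.

Conversely, assume \eqref{sym}. By \eqref{rep}, Minkowski's inequality, and Proposition \ref{fixed},
\[\|U(\cdot,t)\|_{L^q(\R^{d-1})}\lesssim\int_\R|t-s|^{\frac2d-1}\|f(\cdot,s)\|_{L^p(\R^{d-1})}\,ds.\]
The Hardy--Littlewood--Sobolev inequality on the line now gives $\|U\|_q\lesssim\|f\|_p$ uniformly in $\lambda$, which is \eqref{car}.
\end{proof}

\section{Estimates for the heat operator: Proof of Theorem \ref{carl-heat}}\label{sec-heat}

With $p_*=\frac{2n(n+2)}{n^2+3n-2}$, the two inequalities in \eqref{hrange} say that $p\le p_*$ and $q'\le p_*$. Conjugation by the weight turns the heat operator into $\partial_t+2v\cdot\nabla_y-\Delta_y-\mu$, where $\mu=|v|^2+\gamma$. The substitution $y\to y+2tv$ removes the drift. So \eqref{heat} is equivalent to
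\begin{equation}\label{heat2}
\|U\|_q\le C\|(\partial_t-\Delta_y-\mu)U\|_p,\qquad U\in C_0^\infty(\R^{n+1}),\quad\mu\in\R.
\end{equation}

Assume \eqref{heat2}. Parabolic dilation with $\mu=0$ gives $\frac1p-\frac1q=\frac2{n+2}$. For $n=1$ this already implies \eqref{hrange}. For $n\ge2$ we take $\mu=1$ and apply Lemma \ref{nec} with $d=n+1$, $a=1$, $b=0$. It shows that $\frac np$ and $\frac n{q'}$ are at least $\frac{n+1}2-\frac2{n+2}=\frac n{p_*}$, as required.

Now assume \eqref{hrange}. The identity \eqref{rep} holds with $f=(\partial_t-\Delta_y-\mu)U$ and
\[m_t(\eta)=e^{-t(|\eta|^2-\mu)}\big(\mathbf 1_{\{t>0\}}-\mathbf 1_{\{|\eta|^2<\mu\}}\big),\qquad|m_t(\eta)|\le e^{-|t|\,||\eta|^2-\mu|},\]
because $t\mapsto m_t(\eta)$ is a fundamental solution of $\partial_t+|\eta|^2-\mu$. By fractional integration it suffices to show $\mpq{m_t}\lesssim|t|^{-\frac n{n+2}}$. By \eqref{scale} this means $\mpq m\lesssim1$ for $m(\eta)=m_t(\eta/|t|^{1/2})$. We write $m=\sum_{j\ge0}e^{1-|j-|t|\mu|}b_j$, where $b_j$ is radial, $|b_j|\le1$, and $b_j$ is supported in $\{j\le|\eta|^2\le j+1\}$. Again we need only $\mpq{b_j}\lesssim1$.

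We have $p\le2\le q$, because $\frac1p-\frac1q\ge\frac12$ if $n\le2$, and $p_*<2$ if $n\ge3$. If $n\le2$ or $j=0$, the support of $b_j$ has measure $O(1)$ and \eqref{hy} applies. If $n\ge3$ and $j\ge1$, duality and interpolation allow us to take $p=p_*$. Then \eqref{alpha} holds, since
\[\alpha=\frac n{n+2},\qquad\frac q{p'}=\frac{n^2+n+2}{n^2-n-2}>\frac{n+1}{n-1}.\]
Lemma \ref{shell} with $R=\sqrt j$ and $\delta=1/j$ gives $\mpq{b_j}\lesssim j^{\frac n{n+2}}j^{-\frac n{n+2}}=1$. \qed

\begin{thebibliography}{99}

\bibitem{DKS} D. Dos Santos Ferreira, C. E. Kenig, and M. Salo, \emph{Determining an unbounded potential from Cauchy data in admissible geometries}, Comm. Partial Differential Equations \textbf{38} (2013), 50--68; arXiv:1104.0232.

\bibitem{F} C. Fefferman, \emph{A note on spherical summation multipliers}, Israel J. Math. \textbf{15} (1973), 44--52.

\bibitem{GS} G. Garrig\'os and A. Seeger, \emph{Characterizations of Hankel multipliers}, Math. Ann. \textbf{342} (2008), 31--68.

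\bibitem{G} S. Guti\'errez, \emph{A note on restricted weak-type estimates for Bochner--Riesz operators with negative index in $\R^n$, $n\ge2$}, Proc. Amer. Math. Soc. \textbf{128} (2000), 495--501.

\bibitem{HNS} Y. Heo, F. Nazarov, and A. Seeger, \emph{Radial Fourier multipliers in high dimensions}, Acta Math. \textbf{206} (2011), 55--92.

\bibitem{JKL} E. Jeong, Y. Kwon, and S. Lee, \emph{Carleman estimates and boundedness of associated multiplier operators}, Comm. Partial Differential Equations \textbf{43} (2018); arXiv:1803.03040.

\bibitem{JKL2} E. Jeong, Y. Kwon, and S. Lee, \emph{Carleman inequalities and unique continuation for the polyharmonic operators}, arXiv:2205.05338.

\bibitem{J} D. Jerison, \emph{Carleman inequalities for the Dirac and Laplace operators and unique continuation}, Adv. Math. \textbf{62} (1986), 118--134.

\bibitem{KRS} C. E. Kenig, A. Ruiz, and C. D. Sogge, \emph{Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators}, Duke Math. J. \textbf{55} (1987), 329--347.

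\bibitem{K} Y. Kwon, \emph{Carleman inequalities for polyharmonic operators and higher-order differences of spherical harmonic projections}, arXiv:2612.42131.

\bibitem{S} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{T} P. A. Tomas, \emph{A restriction theorem for the Fourier transform}, Bull. Amer. Math. Soc. \textbf{81} (1975), 477--478.

\bibitem{Z} A. Zygmund, \emph{Trigonometric Series}, Vol. II, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
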